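# A single cusp is generic: first singularities of the full Euler equations and of diagonal hyperbolic systems with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among solutions of the one-dimensional non-isentropic Euler equations that break down, an open dense set of $C^r$ data, $3\le r\le\infty$, produces exactly one first singular point, a nondegenerate $C^{1/3}$ cusp. No smallness is assumed. We deduce this from a genericity theorem for strictly hyperbolic balance laws in Riemann invariants, with any number of families. We also remove the smallness condition from the Lipschitz estimate for the transport norms of Chen, Hu and Shen.

## 1. Introduction

### 1.1 Known results

Chen, Hu and Shen [CHS] study the isentropic polytropic Euler equations on the line and prove three results.

- **A.** For an open dense set of $C^3\cap W^{1,1}$ data, there are finitely many singular points at the first blowup time.
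- **B.** Each is a cube-root cusp, with remainder $O((|t-t^*|+|x-x^*|)^{4/9})$.
- **C.** For small total variation, the flow is Lipschitz for two Finsler transport metrics.

For $2\times2$ systems, the local singularities of solutions in characteristic coordinates were studied by Rakhimov [R], Caflisch, Ercolani, Hou and Landis [CEHL], and Kong [K]. See also Shavlukov [S] on genericity for hodograph maps.

For the non-isentropic Euler equations, Neal, Shkoller and Vicol [NSV] construct stable and finite-codimension cusps near simple waves. For $n\times n$ systems, cusp formation is known for small nondegenerate data (see [DY]), for a class of large data near the Burgers profile [LXY], and near nondegenerate simple waves [ACG]. These results are perturbative. Anderson, Chaturvedi and Graham [ACG, §1.3] speculate that typical first singularities are "isolated shocks forming along a single characteristic", and leave generic large data open.

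We prove this for systems in Riemann invariants and for the full Euler equations.

### 1.2 Results

On a circle $\mathbb T$ of any length, consider

$$\partial_tu_i+\lambda_i(x,u)\,\partial_xu_i=f_i(x,u),\qquad i=1,\dots,n. \tag{1}$$

The coefficients are smooth on $\mathbb T\times\Omega$, where $\Omega\subset\mathbb R^n$ is open, and $\lambda_1<\dots<\lambda_n$. Write $\lambda_{i,k}=\partial\lambda_i/\partial u_k$ and $\lambda_{i,0}=\partial\lambda_i/\partial x$, and likewise for $f_i$. Field $i$ is *genuinely nonlinear* if $\lambda_{i,i}$ never vanishes, and *linearly degenerate* if $\lambda_{i,i}\equiv0$. We assume:

**(H)** Either $n\le2$, or each field is genuinely nonlinear or linearly degenerate.

Let $T=T(u_0)$ be the classical lifespan. Let $x_i(t,X)$ be the $i$-characteristic with $x_i(0,X)=X$, and put
$$w_i=\partial_xu_i,\qquad \mu_i=\partial_Xx_i>0\quad(t<T).$$

**Definition.** A datum $u_0\in C^3$ *forms a single cusp*, written $u_0\in\mathcal G$, if $T<\infty$, the solution stays in a compact subset of $\Omega$, and there are $m$ and $X_*$ such that:

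- **(G1)** $w_k$ is bounded on $[0,T)\times\mathbb T$ for every $k\ne m$.
- **(G2)** $\mu_m$ extends to a $C^2$ function on $[0,T]\times\mathbb T$ that vanishes only at $(T,X_*)$, where $\partial_t\mu_m<0<\partial_X^2\mu_m$.

**Theorem 1.** Assume (H), and let $3\le r\le\infty$.

(a) $\mathcal G$ is open in $C^3$.

(b) For compact $K\subset\Omega$ and $T_0<\infty$, let $\mathcal E(K,T_0)$ be the set of data in $C^r\setminus\mathcal G$ whose solution stays in $K$ and has $T\le T_0$. This set is closed and nowhere dense in $C^r(\mathbb T,\Omega)$. Hence, for a residual set of data, the solution is global, or leaves every compact subset of $\Omega$, or forms a single cusp.

(c) If $u_0\in\mathcal G\cap C^r$, then $u$ is continuous up to $t=T$ and is $C^{r-1}$ there except at one point $(T,x_*)$. Let $u^*$ and $\lambda_*$ be the values of $u$ and $\lambda_m$ at that point, and put
$$s=T-t,\qquad y=x-x_*+\lambda_*s,\qquad d=s^{1/2}+|y|^{1/3}.$$
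There are $a_*,b_*>0$ and $\nu_*\ne0$ such that, with $\Xi$ the real root of $a_*s\,\Xi+b_*\Xi^3=y$,
$$u_m=u_m^*+\nu_*\Xi+o(d),\qquad u_k=u_k^*+O(d^2)\quad(k\ne m).$$
If $r\ge4$, the term $o(d)$ is $O(d^2)$. In that case
$$u_m=u_m^*+\nu_*(y/b_*)^{1/3}+O\big(s^{1/2}+|y|^{2/3}\big), \tag{2}$$
and the exponent $1/2$ is optimal.

The theorem covers, for example, the $p$-system with any smooth pressure satisfying $p'<0$ (convex or not), isentropic nozzle flow, and the $3\times3$ rotating shallow water equations.

The full Euler equations for classical solutions, in Lagrangian coordinates, are
$$\tau_t-v_x=0,\qquad v_t+p_x=0,\qquad S_t=0,\qquad p=\gamma^{-1}e^S\tau^{-\gamma},\quad\gamma>1. \tag{3}$$
Put $c=e^{S/2}\tau^{-(\gamma+1)/2}$, $h=\frac2{\gamma-1}c\tau$ and $u_\pm=v\pm h$. Then (3) takes the form (1):
$$\partial_tu_\pm\pm c\,\partial_xu_\pm=\frac{c\,h\,S'(x)}{2\gamma},\qquad\Omega=\{u_+>u_-\}. \tag{4}$$
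Both fields are genuinely nonlinear. Let $\mathcal X^r$ be the set of data $(\tau_0,v_0,S)$ with $\inf\tau_0>0$, taken either in $C^r(\mathbb T)^3$ or in $\bar U+(C_b^r\cap W^{1,1}(\mathbb R))^3$, where $\bar U$ is a constant state. On the line, $\mathcal G$ is defined with $\mathbb R$ in place of $\mathbb T$.

**Theorem 2.** Let $\gamma>1$ and $3\le r\le\infty$. The set $\{T<\infty\}$ is open in $\mathcal X^r$, and $\mathcal G$ is open and dense in it. Theorem 1(c) holds on $\mathcal G$. The same statements hold if $S$ is a fixed smooth profile and only $(\tau_0,v_0)$ varies.

For $S\equiv0$ on the line, $T<\infty$ is equivalent to the compression condition of [CHS] (see their Proposition 1). So Theorem 2 contains result A, replaces "finitely many" by "exactly one", and allows arbitrary entropy. For $C^4$ data, (2) replaces the exponent $4/9$ in B by the optimal $1/2$.

**Theorem 3.** Consider a smooth solution of (3) on $[0,T_1)\times\mathbb R$ with $S\equiv0$, with $\tau$ in a compact interval $I\subset(0,\infty)$, and with $\int(|w_-|+|w_+|)\,dx\le V$. Here $V>0$ is arbitrary. Each of the two tangent norms of [CHS], recalled in §6, satisfies
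$$\|\cdot\|_t\le Ce^{C(t+V)}\|\cdot\|_0\qquad(t<T_1),\qquad C=C(\gamma,I).$$
The same bound therefore holds for the lengths of paths of such solutions.

This is the estimate behind result C, proved in [CHS, Lemma 6] for small $V$.

We do not treat general non-diagonal systems with $n\ge3$, or the flow after the first singularity.

### 1.3 Method

The transversality argument of [CHS] uses two characteristic coordinates that desingularize both families at once. These are not available for three or more families, so we argue differently.

The lifespan is lower semicontinuous. At a dense set of data it can therefore be touched from below by a paraboloid, as in smooth variational principles [BP]. We show that at such a datum, a second singular characteristic or a degenerate one would let us shorten the lifespan by more than the paraboloid allows. The main estimate, Lemma 3, remains valid when several families blow up at the same point.

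The use of $\mu_i$ and of coordinates adapted to one family follows John and Christodoulou, as in [NSV, ACG].

We use the following standard local theory for strictly hyperbolic systems in one dimension (see [LY, H]).

- $C^r$ data have a unique maximal $C^r$ solution, whose lifespan does not depend on $r\ge1$.
- If $T<\infty$ and $u$ stays in a compact subset of $\Omega$, then $\partial_xu$ is unbounded.
- For $t<T(u_0)$, the solution on $[0,t]$ exists for nearby data and depends continuously on them in $C^r$. In particular, $T$ is lower semicontinuous.
- If $u_0,\phi\in C^{10}$, the solution with data $u_0+\epsilon\phi$ is $C^5$ in $(\epsilon,t,x)$.
- Signals propagate no faster than the extreme characteristics.

## 2. Estimates valid up to any gradient blowup

Fix a compact $K\subset\Omega$ and numbers $T_0,A$. Call a $C^3$ solution on $[0,T_1)\times\mathbb T$ *admissible* if $T_1\le T_0$, it takes values in $K$, and $\|u_0\|_{C^1}\le A$. The time $T_1$ need not be the lifespan. In Lemmas 1 and 3, constants depend only on the system and on $K,T_0,A$. We lift $x$ to $\mathbb R$ when convenient.

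A dot denotes the derivative along an $i$-characteristic. Put
$$\nu_i=\partial_X[u_i(t,x_i)]=\mu_iw_i,\qquad q_i=(\mu_i,\nu_i)^{\mathsf T}.$$
Differentiating $\dot x_i=\lambda_i$ and $\dot u_i=f_i$ in $X$ gives
$$\dot q_i=Bq_i,\qquad B=\begin{pmatrix}\lambda_{i,0}+\sum_{k\ne i}\lambda_{i,k}w_k&\lambda_{i,i}\\ f_{i,0}+\sum_{k\ne i}f_{i,k}w_k&f_{i,i}\end{pmatrix},\qquad q_i(0)=\begin{pmatrix}1\\u_{0,i}'\end{pmatrix}. \tag{5}$$
Let $M(t,\sigma)$ be the propagator of this linear system, for $t,\sigma\in[0,T_1)$ in either order.

Let $X_k(t,x)$ be the foot of the $k$-characteristic through $(t,x)$. Along an $i$-characteristic,
$$\dot X_k=(\lambda_i-\lambda_k)/\mu_k. \tag{6}$$
So for $k\neq i$ the label $X_k$ is strictly monotone. It ranges over an interval of bounded length, because the speeds are bounded.

**Lemma 1.** Admissible solutions satisfy the following.

(a) Along each $i$-characteristic, $\int|w_k|\,dt\le C$ and $|w_k|\,dt\le C|dX_k|$ for $k\ne i$.

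(b) $|M|\le C$, $\;C^{-1}\le|q_i|\le C$, and
$$\mu_i(t,X)\le C\big(\mu_i(\sigma,X)+|t-\sigma|\big)\quad\text{for all }t,\sigma. \tag{7}$$

(c) There is $c_1>0$ such that $\mu_i(t,X)\le c_1$ implies $|M_{12}(t,0)|\ge c_1$.

(d) If field $i$ is genuinely nonlinear or linearly degenerate, then $|w_i(t,x)|\le C/(T_1-t)$.

*Proof.* Put $E(t)=\sum_k\int_{\mathbb T}\sup_{\sigma\le t}|\nu_k(\sigma,X)|\,dX$, so that $\sum_k\|w_k(t)\|_{L^1}\le E(t)$. Since
$$\partial_t\nu_k=\mu_k\Big(f_{k,0}+\sum_lf_{k,l}w_l\Big),\qquad \mu_k\,dX=dx,$$
we have $E(t)\le C+C\int_0^tE$. Hence $E\le C$. By (6), $|w_k|\,dt\le C|\nu_k||dX_k|$ along an $i$-characteristic. This gives the integral bound in (a).

It follows that $\int|B|\,dt\le C$. So $M$ and its inverse are bounded, which gives the bounds on $q_i$ and the rest of (a). Next,
$$M_{12}(t,\sigma)=\int_\sigma^te^{\int_z^tB_{11}}\,\lambda_{i,i}\,M_{22}(z,\sigma)\,dz. \tag{8}$$
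Thus $|M_{12}(t,\sigma)|\le C|t-\sigma|$, and (7) follows.

For (c), the first row of $M(t,0)$ has length at least $1/C$, and $M_{11}=\mu_i-M_{12}u_{0,i}'$. So $1\le C(\mu_i+|M_{12}|)$.

For (d), if $\lambda_{i,i}\equiv0$ then $\dot\mu_i=B_{11}\mu_i$. Hence $\mu_i\ge1/C$ and $w_i$ is bounded.

Suppose instead that $\lambda_{i,i}\ne0$. The equation $\dot M_{22}=B_{21}M_{12}+f_{i,i}M_{22}$ gives $M_{22}=1+O(|t-\sigma|)$. By (8), there is $\delta_0>0$ such that for $0<|t-\sigma|\le\delta_0$ the quotient $M_{12}/(t-\sigma)$ has the sign of $\lambda_{i,i}$ and modulus at least $1/C$. Now use
$$0<\mu_i(t)/\mu_i(\sigma)=M_{11}+M_{12}\,w_i(\sigma)$$
with $t$ on either side of $\sigma$. This gives $|w_i(\sigma)|\le C/\min(\delta_0,\sigma,T_1-\sigma)$. For small $\sigma$, (7) with $t=0$ gives $\mu_i(\sigma)\ge1/C$, so $w_i$ is bounded there. ∎

We record a consequence.

**(P) Persistence.** Suppose an admissible solution on $[0,T)$ has $\mu_k\ge c_2>0$. Then there are $\delta_1>0$ and $C$ such that every admissible solution $\hat u$ on an interval $[0,T_1)$, with data sufficiently $C^3$-close to $u_0$, satisfies $|\hat w_k|\le C$ for $t<\min(T_1,T+\delta_1)$.

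Indeed, continuous dependence gives $\hat\mu_k\ge c_2/2$ up to time $T-\delta_1$. At later times, (7) gives $c_2/2\le C(\hat\mu_k+2\delta_1)$. Choose $\delta_1$ small and use the bound on $\hat\nu_k$.

The next lemma takes the place of a small-variation assumption. Let $\gamma_i(P)$ be the backward $i$-characteristic from $P$ to $t=0$.

**Lemma 2.** Let $\Delta\subset[0,T_1)\times\mathbb R$ have diameter at most $D$ and contain every $\gamma_i(P)$ with $P\in\Delta$. Suppose bounded continuous functions $g_i\ge0$ satisfy
$$g_i(P)\le a+b\sum_{k\ne i}\int_{\gamma_i(P)}g_k\,|dX_k|\qquad(P\in\Delta).$$
Then $g_i\le C(n,b,D)\,a$ on $\Delta$.

*Proof.* We induct on the number of families. The case of one family is trivial.

By (6), the label $X_1$ of the slowest family is nondecreasing in time along every characteristic. So $\Delta_\ell=\Delta\cap\{X_1\le\ell\}$ also contains its backward characteristics. Put
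$$G(\ell)=\sup_{\Delta_\ell}g_1,\qquad a(\ell)=a+b\int_{-\infty}^\ell G,$$
with $G=0$ when $\Delta_\ell$ is empty.

On $\Delta_\ell$, the functions $g_2,\dots,g_n$ satisfy the hypothesis for $n-1$ families, with $a(\ell)$ in place of $a$. So they are at most $Ca(\ell)$ there. The inequality for $g_1$ then gives $G(\ell)\le Ca(\ell)$. The range of $X_1$ has length at most $D$, so Gronwall's inequality in $\ell$ completes the proof. ∎

For data $u_0+\epsilon\phi$, a tilde denotes $\partial_\epsilon$ at $\epsilon=0$, with $t$ and the characteristic label held fixed.

**Lemma 3.** Assume (H). Let $u$ be admissible and $u_0,\phi\in C^{10}$. Along each $i$-characteristic,
$$\big|\tilde\mu_i(t,X)-M_{12}(t,0)\,\phi_i'(X)\big|\le C\|\phi\|_\infty\Big(1+\frac{\mu_i}{T_1-t}+\mu_i\sum_{k\ne i}|w_k|\Big). \tag{9}$$

No derivative of $\phi$ appears on the right.

*Proof. Step 1: shifts.* Let $\xi_i$ and $\eta_i$ be the variations of $x_i$ and $u_i(t,x_i)$, regarded as functions of $(t,x)$. Along an $i$-characteristic put $(y_0,y_1,\dots,y_n)=(x_i,u(t,x_i))$. Since $\partial_\epsilon u_k=\eta_k-\xi_kw_k$ at fixed $x$,
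$$\tilde y_0=\xi_i,\qquad\tilde y_k=\eta_k+(\xi_i-\xi_k)w_k,\qquad\dot y_k=f_k+(\lambda_i-\lambda_k)w_k. \tag{10}$$
Vary the equations $\dot y_0=\lambda_i(y)$ and $\dot y_i=f_i(y)$. For $g_i=|\xi_i|+|\eta_i|$ this gives
$$\dot g_i\le C\sum_kg_k+C\sum_{k\ne i}|w_k|(g_i+g_k).$$
By Lemma 1(a) and Gronwall's inequality, the hypothesis of Lemma 2 holds on backward triangles of height $t$, with
$$a=C\|\phi\|_\infty+C\int_0^t\max_k\|g_k(\sigma)\|_\infty\,d\sigma.$$
Lemma 2, followed by Gronwall's inequality in $t$, gives $g_i\le C\|\phi\|_\infty$. Hence
$$|\tilde y_0|+|\tilde y_i|\le C\|\phi\|_\infty,\qquad|\tilde y_k|\le C\|\phi\|_\infty(1+|w_k|). \tag{11}$$

*Step 2: variation of (5).* Use the last formula in (10) to eliminate $w_k$ from $B$:
$$B=B_*(y)+\sum_{k\ne i}B_k(y)\,\dot y_k.$$
These matrices are smooth, and **each $B_k$ has zero second column**. Put $\Gamma=\sum_{k\ne i}B_k\tilde y_k$ and $z=\tilde q_i-\Gamma q_i$. Then $\dot z=Bz+Fq_i$, where $F=\tilde B-\dot\Gamma+[B,\Gamma]$. Explicitly,
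$$F=\sum_l\partial_lB_*\,\tilde y_l+\sum_k[B_*,B_k]\,\tilde y_k+\sum_{k,l}\partial_lB_k\,(\tilde y_l\dot y_k-\dot y_l\tilde y_k)+\sum_{j,k}[B_j,B_k]\,\dot y_j\tilde y_k.$$
Here $0\le l\le n$, and $j,k$ run over the families other than $i$.

The terms with $l=k$ in the third sum and $j=k$ in the fourth vanish. All matrices in those two sums have zero second column, so they act only on $\mu_i$. By (10) and (11),
$$|Fq_i|\le C\|\phi\|_\infty\Big(1+\sum_{k\ne i}|w_k|+\mu_i\sum_{j,k\ne i,\ j\ne k}|w_j||w_k|\Big).$$
The last sum is empty if $n\le2$. Otherwise (H), Lemma 1(d) and (7) give, for $\sigma\le t$,
$$\mu_i(\sigma)|w_j(\sigma)|\le C\,\frac{\mu_i(t)+t-\sigma}{T_1-\sigma}\le C\Big(1+\frac{\mu_i(t)}{T_1-t}\Big).$$
By Lemma 1(a), therefore,
$$\int_0^t|Fq_i|\,d\sigma\le C\|\phi\|_\infty\Big(1+\frac{\mu_i(t)}{T_1-t}\Big).$$
Also $z(0)=(0,\phi_i'(X))^{\mathsf T}+O(\|\phi\|_\infty)$ and $|\Gamma q_i|\le C\|\phi\|_\infty\,\mu_i\,(1+\sum_{k\ne i}|w_k|)$. Duhamel's formula gives (9). ∎

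## 3. Regularity when only one family is singular

Fix $m$, and suppose an admissible solution satisfies
$$|w_k|\le A_1\qquad(k\ne m). \tag{12}$$
Work in the coordinates $(t,X)$ of family $m$. Write $\mu,\nu,q$ for $\mu_m,\nu_m,q_m$, and put
$$U=u(t,x_m),\qquad Y=(x_m,U,\mu,\nu),\qquad W=(w_k(t,x_m))_{k\ne m},\qquad Z=(Y,W).$$

**Lemma 4.** Assume (12).

(a) If $u_0\in C^{j+1}$ with $j\ge2$, the derivatives of $Z$ and of $\partial_tY$ of orders $1,\dots,j$ are bounded in terms of $K,T_0,A_1$ and $\|u_0\|_{C^{j+1}}$.

(b) Let $u_0,\phi\in C^{10}$. Suppose the solutions with data $u_0+\epsilon\phi$, $|\epsilon|<\epsilon_0$, are admissible and satisfy (12) on intervals $[0,T_1(\epsilon))$. Then the derivatives of $Z$ in $(\epsilon,t,X)$ of orders $1,2,3$ are bounded uniformly there.

(c) If $u_0,\phi\in C^{10}$, then
$$|\tilde\mu|+\big|\partial_X\tilde\mu-M_{12}(t,0)\,\phi_m''(X)\big|\le C\|\phi\|_{C^1}, \tag{13}$$
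with $C$ independent of $\phi$ and $t$.

*Proof.* Differentiate the $k$-th equation of (1) in $x$ and multiply by $\mu$. For $k\ne m$,
$$\mu\,\partial_tW_k+(\lambda_k-\lambda_m)\partial_XW_k=(f_{k,m}-\lambda_{k,m}W_k)\nu+\mu\Big(f_{k,0}-\lambda_{k,0}W_k+\sum_{l\ne m}(f_{k,l}-\lambda_{k,l}W_k)W_l\Big).$$
Together with (5) and (10), this is a closed system of the form
$$\partial_tY=G(Y,W),\qquad L_kW_k=H_k(Y,W_k)+\mu R_k(Y,W), \tag{14}$$
where $L_k=\partial_X+\mu b_k(Y)\partial_t$ and $b_k=(\lambda_k-\lambda_m)^{-1}$. By Lemma 1 and (12), $Z$ ranges in a compact set (with $x_m\in\mathbb T$).

The integral curves of $L_k$ are the $k$-characteristics. Along them $\int|dX|\le C$ and $\mu|dX|\le C\,dt$. Apply Gronwall's inequality first in $X$ along each curve and then in $t$. For any vector $P=(P_k)$ and nondecreasing $E$, we obtain
$$|L_kP_k|\le C\big(|P_k|+\mu|P|+E(t)\big)\ \ \forall k\quad\Longrightarrow\quad\|P(t)\|_\infty\le C\big(\|P(0)\|_\infty+E(t)\big). \tag{15}$$

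For (a) we may take smooth data, by continuous dependence on compact time intervals. Since $\mu=1$ at $t=0$, the initial derivatives of $Z$ of order $j$ are controlled by $\|u_0\|_{C^{j+1}}$.

First, $\partial_tY$ is bounded. Differentiating (14) in $t$ shows that (15) applies to $P=\partial_tW$ with $E=1$. So $\partial_tW$ is bounded.

Next let $\partial$ be any of $\partial_t,\partial_X,\partial_\epsilon$. The commutator term $\partial(\mu b_k)\,\partial_tW_k$ is now $O(|\partial Y|)$. Hence
$$|L_k\partial W_k|\le C(|\partial W_k|+\mu|\partial W|+|\partial Y|),\qquad|\partial_t\partial Y|\le C|\partial Z|.$$
By (15) and Gronwall's inequality,
$$\|\partial Z(t)\|_\infty\le C\|\partial Z(0)\|_\infty. \tag{16}$$

Now let $j\ge2$, and suppose the derivatives of order less than $j$ are bounded. Let $P_k=\nabla^jW_k$ collect all derivatives of order $j$. After differentiating (14) $j$ times, the top-order commutator terms are $\nabla(\mu b_k)\nabla^{j-1}\partial_tW_k$ and $\nabla^j(\mu b_k)\partial_tW_k$. Top-order derivatives of $W_l$, $l\ne k$, occur only with the factor $\mu$. Thus
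$$|L_kP_k|\le C(|P_k|+\mu|P|+|\nabla^jY|+1),\qquad|\partial_t\nabla^jY|\le C(|\nabla^jY|+|P|+1).$$
Again (15) and Gronwall's inequality close the estimate. This proves (a), and also (b) when $\nabla$ includes $\partial_\epsilon$. Only $j$ derivatives of $G,H_k,R_k,b_k$ were used.

For (c), (16) gives $|\tilde Z|\le C\|\phi\|_{C^1}$. Write the matrix in (5) as $B^0+\sum_{k\ne m}W_kB^k$, with coefficients depending on $(x_m,U)$. The $X$-derivatives of $x_m$ and $U$ are $\mu$, $\nu$ and $\mu W_k$, which are smooth functions of $Z$. Differentiate (5) in $X$ and substitute $\partial_XW_k=H_k+\mu R_k-\mu b_k\partial_tW_k$. We find that
$$Q=\partial_Xq+\sum_{k\ne m}\mu b_kW_kB^kq$$
satisfies $\partial_tQ=BQ+F_1(Z)$ with $F_1$ smooth. Since $Q$ is bounded,
$$\partial_t\tilde Q=B\tilde Q+O(\|\phi\|_{C^1}),\qquad\tilde Q(0)=(0,\phi_m'')^{\mathsf T}+O(\|\phi\|_{C^1}).$$
Duhamel's formula gives (13). ∎

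In (a), the derivatives of $Y$ up to order $j$ are Lipschitz in $t$. So $Y$ extends to a $C^j$ function on $[0,T_1]\times\mathbb T$.

## 4. Proof of Theorem 1

### 4.1 Openness

Let $u_0\in\mathcal G$. Take $T_0=T+1$, and let $K\subset\Omega$ be a compact neighbourhood of the closure of the range of $u$. By (G1) and the lower bound on $|q_k|$, we have $\inf\mu_k>0$ for $k\ne m$. By (G2), there are an interval $J$ around $X_*$ and $c_3>0$ such that, at $t=T$,
$$\mu_t\le-2c_3\ \text{ and }\ \mu_{XX}\ge2c_3\ \text{ on }J,\qquad\mu\ge2c_3\ \text{ off }J. \tag{17}$$

Let $\delta>0$ be small and let $\hat u_0$ be close to $u_0$ in $C^3$. Let $T_1\le T+\delta$ be maximal such that $\hat u$ exists and stays in $K$ on $[0,T_1)$. By (P) and Lemma 4(a), the functions $\hat U,\hat\mu,\hat\mu_t,\hat\mu_{XX}$ are Lipschitz in $t$, with a constant independent of $\delta$ and $\hat u_0$.

Fix $\delta$ small, and then take $\hat u_0$ close enough to $u_0$. Comparing the two solutions at time $T-\delta$ shows that on $[T-\delta,T_1)$:

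- the inequalities (17) hold for $\hat\mu$, with $c_3$ in place of $2c_3$;
- $\hat u$ stays in a compact subset of the interior of $K$.

Choose $t_1\in(T-\delta,T)$ with $\mu(t_1,X_*)<c_3\delta$. For $\hat u_0$ close enough, $T_1>t_1$ and the same inequality holds for $\hat\mu$. Since $\hat\mu>0$ and $\hat\mu_t\le-c_3$ at $X_*$, we get $T_1\le t_1+\delta<T+\delta$.

So $T_1$ is the lifespan of $\hat u$. Then $\hat w_m$ is unbounded, and $\hat\mu(T_1,\cdot)$ has a zero. Every zero lies in $J$, where this nonnegative function is strictly convex. The zero is therefore unique, and $\hat u_0\in\mathcal G$.

### 4.2 Nowhere density

The set $\mathcal E=\mathcal E(K,T_0)$ is closed, by continuous dependence and part (a). Suppose it has an interior point. We may assume $r<\infty$. Indeed, a nonempty open subset of $C^\infty$ contains all smooth elements of some $C^{r'}$ ball, and by closedness the $C^{r'}$ version of $\mathcal E$ contains that whole ball.

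**Step 1: a touching paraboloid.** Take a smooth interior point $\bar u_0$, and let $\mathcal H=H^{r+10}(\mathbb T,\mathbb R^n)$. Choose $\rho>0$ such that $\bar u_0+\psi\in\mathcal E$ whenever $\|\psi\|_{\mathcal H}\le\rho$. All these solutions are admissible throughout their lifespans, with common constants.

Choose $\kappa>T_0/\rho^2$. The functional
$$\psi\mapsto T(\bar u_0+\psi)+\kappa\|\psi\|_{\mathcal H}^2$$
is weakly lower semicontinuous on this ball, because $\mathcal H$ embeds compactly in $C^r$. So it attains its minimum at some $\psi$. Comparison with $\psi=0$ shows that $\|\psi\|_{\mathcal H}<\rho$.

Put $u_0=\bar u_0+\psi$, $T=T(u_0)$ and $\zeta(\phi)=-2\kappa\langle\psi,\phi\rangle_{\mathcal H}$. For every smooth $\phi$ and all small $\epsilon$,
$$T(u_0+\epsilon\phi)\ge\vartheta(\epsilon):=T+\epsilon\,\zeta(\phi)-\kappa\epsilon^2\|\phi\|_{\mathcal H}^2. \tag{18}$$
We show that $u_0\in\mathcal G$, which contradicts $u_0\in\mathcal E$.

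**Step 2: exactly one characteristic is singular.** Call $(i,X)$ *singular* if $\mu_i(t,X)\to0$ as $t\to T$. In that case (7) gives $\mu_i(t,X)\le C(T-t)$.

If $\inf\mu_i=0$, take $(t_l,X_l)\to(T,X)$ with $\mu_i(t_l,X_l)\to0$. Passing to the limit in (7) shows that $(i,X)$ is singular. Since $\partial_xu$ is unbounded and the $\nu_i$ are bounded, a singular pair exists.

Suppose $(i,X)$ and $(j,X')$ are distinct singular pairs. Let $\delta>0$ be small, to be fixed below. Using narrow bumps, choose smooth $\phi^1,\phi^2$ with sup norms at most $\delta$ for which $(\phi_i'(X),\phi_j'(X'))$ equals $(1,0)$ and $(0,1)$ respectively. Some nonzero combination $\phi$ of them lies in the kernel of $\zeta$. After normalizing, and exchanging the two pairs if necessary,
$$\zeta(\phi)=0,\qquad|\phi_i'(X)|=1,\qquad\|\phi\|_\infty\le2\delta.$$

For small $s>0$ put $I_s=[T-2s,T-s]$. For the solution with data $u_0+\epsilon\phi$, define
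$$\bar\mu(\epsilon)=\frac1s\int_{I_s}\mu_i^\epsilon(t,X)\,dt.$$
Then $\bar\mu(0)\le C_1s$, with $C_1$ independent of $s$ and $\phi$. Put $L=4C_1/c_1$. By (18), for $s$ small, all solutions with $|\epsilon|\le Ls$ are admissible on $[0,T-s/2)$. In particular, $\bar\mu(\epsilon)>0$ for these $\epsilon$.

Suppose $\bar\mu(\epsilon)\le2C_1s$. Then (7) gives $\mu_i^\epsilon\le Cs\le c_1$ on $I_s$. By Lemma 1(c) and continuity, the average of $M_{12}(t,0)$ over $I_s$ has modulus at least $c_1$.

Apply (9) at the datum $u_0+\epsilon\phi$ with $T_1=T-s/2$, and average over $I_s$. By Lemma 1(a), the average of the right side is at most $C_2\delta$, where $C_2$ is independent of $s$, $\epsilon$ and $\phi$. We fix $\delta=c_1/(2C_2)$, before choosing $\phi$ and $s$. Then
$$|\bar\mu'(\epsilon)|\ge c_1/2\quad\text{whenever }|\epsilon|\le Ls\text{ and }\bar\mu(\epsilon)\le2C_1s.$$
Move $\epsilon$ from $0$ in the direction in which $\bar\mu$ decreases. At $|\epsilon|=Ls$ we obtain $\bar\mu\le C_1s-c_1Ls/2<0$, a contradiction.

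So there is exactly one singular pair $(m,X_*)$. For $k\ne m$ we have $\inf\mu_k>0$, which gives (G1). By Lemma 4(a), $\mu=\mu_m$ extends to a $C^2$ function, and it vanishes only at $(T,X_*)$.

**Step 3: nondegeneracy.** Fix any smooth $\phi$. By (18), (P) and Lemma 4(b), the function $\mu(\epsilon,t,X)$ has bounded derivatives up to order three on $\{|\epsilon|<\epsilon_0,\ t<\vartheta(\epsilon)\}$. It therefore extends to a $C^2$ function on the closure. The function
$$g(\epsilon,X)=\mu(\epsilon,\vartheta(\epsilon),X)$$
is $C^2$, nonnegative, and zero at $(0,X_*)$. At that point its gradient vanishes and its Hessian is positive semidefinite.

Evaluate all derivatives at $(0,T,X_*)$. The identity $g_\epsilon=0$ reads
$$\tilde\mu+\zeta(\phi)\,\mu_t=0. \tag{19}$$
Let $M_*=\lim_{t\to T}M_{12}(t,0)$ along the singular characteristic. The limit exists because $B$ is bounded there, and $M_*\neq0$ by Lemma 1(c). Taking $T_1=T$ and letting $t\to T$ in (9) gives
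$$\tilde\mu=M_*\phi_m'(X_*)+O(\|\phi\|_\infty).$$
This is nonzero for a suitable $\phi$, so (19) forces $\mu_t\ne0$. Since $\mu>0$ for $t<T$, we have $\mu_t<0$. Now (19) and (13) give $|\zeta(\phi)|\le C\|\phi\|_{C^1}$ for every smooth $\phi$.

Suppose $\mu_{XX}=0$. Positive semidefiniteness then forces $g_{\epsilon X}=0$, that is, $\partial_X\tilde\mu=-\zeta(\phi)\mu_{tX}$. By (13),
$$|M_*\phi_m''(X_*)|\le C\|\phi\|_{C^1}\quad\text{for every smooth }\phi.$$
This is impossible. Hence $\mu_{XX}>0$, so (G2) holds and $u_0\in\mathcal G$.

This contradiction shows that $\mathcal E$ is nowhere dense. The last assertion of (b) follows by taking countably many $K$ and $T_0$.

### 4.3 The profile

By Lemma 4(a), $Y$ is $C^{r-1}$ on $[0,T]\times\mathbb T$. The map $(t,X)\mapsto(t,x_m)$ is a homeomorphism, and it is a local diffeomorphism except at $(T,X_*)$. This proves the regularity claim.

Put $a_*=-\mu_t$, $b_*=\mu_{XX}/6$ and $\nu_*=\nu$, all evaluated at $(T,X_*)$. Lemma 1(b) gives $\nu_*\ne0$. Let $z=X-X_*$ and $\varrho=s^{1/2}+|z|$. Taylor's formula gives
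$$\mu=a_*s+3b_*z^2+o(\varrho^2),\qquad x_m(t,X_*)=x_*-\lambda_*s+O(s^2).$$
Integrating in $X$,
$$y=P_s(z)+o(\varrho^3),\qquad P_s(z)=a_*sz+b_*z^3.$$
If $r\ge4$, the error is $O(\varrho^4)$. Factoring the difference of two values of $P_s$ gives
$$|P_s(z)-P_s(z')|\ge C^{-1}|z-z'|\,(s+z^2+z'^2). \tag{20}$$
Hence $z-\Xi=o(\varrho)$, or $O(\varrho^2)$ if $r\ge4$. Consequently $\varrho\asymp s^{1/2}+|\Xi|\asymp d$. The expansions follow, because $U_m=u_m^*+\nu_*z+O(\varrho^2)$ and the other $u_k$ are Lipschitz in $(t,x)$.

Finally let $\Xi_0=(y/b_*)^{1/3}$. Then $P_s(\Xi_0)-P_s(\Xi)=a_*s\,\Xi_0$, so (20) gives $|\Xi-\Xi_0|\le Cs^{1/2}$. This proves (2). On the curve $y=s^{3/2}$, the difference $\Xi-\Xi_0$ is a nonzero constant times $s^{1/2}$, so the exponent is optimal. ∎

## 5. Proof of Theorem 2

### 5.1 A priori bounds

Bounds of the following kind are known; see [CYZ] and [C]. We include a proof because we need constants independent of the period. The variables $\alpha,\beta$ and the maximum principle for them come from Chen [C].

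**Lemma 5.** For periodic $C^3$ data and $t<\min(T,T_0)$, the quantities $|v|$, $\tau$ and $1/\tau$ are bounded in terms of $\gamma$, $T_0$, $\inf\tau_0$ and the $C^1$ norm of the data.

*Proof.* Put $\theta=\frac{\gamma-1}{2\gamma}\in(0,1)$. Then $p=\theta ch$, the energy density is $E=\frac12v^2+\frac\theta2h^2$, and the form $E\,dx-pv\,dt$ is closed.

Let $\gamma_\pm$ be the backward characteristics from a point $P$ at time $t$, lifted to $\mathbb R$. Let $L$ be the distance between their feet, which is also their total $|dx|$-length. Stokes' theorem gives
$$\sum_\pm\int_{\gamma_\pm}\Big(\frac{1-\theta}2v^2+\frac\theta2(h\mp v)^2\Big)|dx|=\int_{\text{base}}E(0,x)\,dx\le CL.$$
So $\int_{\gamma_+\cup\gamma_-}h^2|dx|\le CL$. By Chebyshev's inequality, $h$ and hence $c$ are bounded on a part of these curves of $|dx|$-length at least $L/2$. Therefore
$$2t=\int_{\gamma_+\cup\gamma_-}\frac{|dx|}c\ge\frac LC.$$
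By (4) and the Cauchy–Schwarz inequality,
$$|u_\pm(P)|\le C+C\int_{\gamma_\pm}h\,|dx|\le C(1+L)\le C(1+t).$$
This bounds $|v|$, $h$, $c$ and $1/\tau$.

To bound $\tau$, put
$$\alpha=w_+-\frac{hS'}{2\gamma},\quad\beta=w_-+\frac{hS'}{2\gamma},\quad a=\frac{\gamma+1}{4\tau},\quad b=\frac{cS'}{4\gamma}.$$
Then $\partial_tu_+=-c\alpha$, $\partial_tu_-=c\beta$ and $\tau_t=(\alpha+\beta)/2$. Differentiation gives
$$c_x=a(\alpha-\beta)-2b,\qquad\alpha_t+(c\alpha)_x=b(\alpha+\beta),\qquad\beta_t-(c\beta)_x=-b(\alpha+\beta). \tag{21}$$
It follows that
$$\alpha_t+c\alpha_x=(a\alpha+b)(\beta-\alpha)+4b\alpha,\qquad\beta_t-c\beta_x=(a\beta-b)(\alpha-\beta)-4b\beta. \tag{22}$$
Both $b$ and $b/a$ are bounded, the latter being a constant multiple of $hS'$. Let $N(t)=\max_x\max(\alpha,\beta)$. Whenever $N>\sup|b/a|$, equations (22) give $N'\le4\|b\|_\infty N$ in the sense of upper derivatives. So $N\le C$, and therefore $\tau_t\le C$. ∎

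### 5.2 Periodic data

We apply the local theory to the $3\times3$ system (3), so continuous dependence includes dependence on $S$. The constants in Lemma 1 and (P) involve $S$ only through $\|S\|_{C^2}$.

We next check that Lemma 4(a) needs only $S\in C^{j+1}$. Say $m=+$; the other case is symmetric. In §3, replace $W$ by $\beta$ and $\nu$ by $\nu^\sharp=\mu\alpha$. In the coordinates $(t,X)$, equations (21) and (22) become
$$\partial_t\mu=a(\nu^\sharp-\mu\beta)-2b\mu,\qquad\partial_t\nu^\sharp=b(\nu^\sharp+\mu\beta),$$
$$\mu\,\partial_t\beta-2c\,\partial_X\beta=(a\beta-b)(\nu^\sharp-\mu\beta)-4b\mu\beta.$$
With the equations for $x_m$ and $U$, this is a system of the form (14) whose coefficients involve only $S$ and $S'$. The proof of Lemma 4(a) uses $j$ derivatives of the coefficients, so it applies with constants depending on $\|S\|_{C^{j+1}}$.

Sections 4.1 and 4.3 therefore apply unchanged. Thus $\mathcal G$ is open in $\mathcal X^3$, and Theorem 1(c) holds.

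Now take a datum with $T<\infty$, and put $T_0=T+1$. By Lemma 5, all nearby solutions stay in one compact set $K\subset\Omega$ before time $T_0$. Suppose data converging to it had lifespans at least $T_0$. Lemma 1(d) would bound their gradients uniformly on $[0,T)$. Their limit would then have bounded gradient, which is false. So all nearby data have lifespan less than $T_0$, and $\{T<\infty\}$ is open.

For density, first approximate $S$ by a smooth function, if it is not already smooth. With this $S$ fixed, (4) satisfies the hypotheses of Theorem 1. All nearby data outside $\mathcal G$ lie in $\mathcal E(K,T_0)$, which is nowhere dense. This proves Theorem 2 on the circle.

### 5.3 Data on the line

Fix $U_0\in\mathcal X^r$ with $T<\infty$, and put $T_0=T+1$. Since $U_0-\bar U\in C_b^3\cap W^{1,1}$, this difference and its first derivative tend to zero at infinity.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Put $\chi_L=\chi(\cdot/L)$. Let $\Pi_LU_0$ be the $4L$-periodic extension of $\bar U+\chi_L(U_0-\bar U)$ from $[-2L,2L]$. By Lemma 5, the speeds of these periodic solutions, and of those with nearby data, are bounded before time $T_0$ by a number $\Lambda$ independent of $L\ge1$. Enlarge $\Lambda$ so that it also exceeds the sound speed near $\bar U$.

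Data that are $C^1$-close to $\bar U$ have classical solutions close to $\bar U$ on $[0,T_0]$. Take $L>8\Lambda T_0$ large. Consider a datum on the line near $U_0$ and a periodic datum near $\Pi_LU_0$ that agree on $[-L,L]$. Both are $C^1$-close to $\bar U$ outside $[-L/2,L/2]$, modulo $4L$ in the periodic case.

By finite propagation speed, before time $T_0$ the two solutions coincide on $|x|\le7L/8$, and neither develops a singularity outside $|x|\le5L/8$ (again modulo $4L$). So they have the same singularities before $T_0$. When these occur, one datum lies in $\mathcal G$ exactly when the other does.

Both openness statements and the profile now follow from the periodic case and the continuity of $\Pi_L$. For density, choose an arbitrarily small periodic $\psi$ with $\Pi_LU_0+\psi\in\mathcal G$. Then $U_0+\chi_L\psi\in\mathcal G$, and $\chi_L\psi$ is small in $C_b^r\cap W^{1,1}$. If $S$ is smooth, $\psi$ can be taken with zero entropy component. ∎

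## 6. Proof of Theorem 3

Let $S\equiv0$, so that $f_\pm=0$ and $\lambda_\pm=\pm c$. For $i\in\{-,+\}$, let $j$ be the other index. A tangent vector, together with arbitrary initial shifts $\xi_i(0,\cdot)$ of the characteristics, determines $\xi_i$ and $\eta_i$ as in Lemma 3. Put
$$\rho_i=\sqrt{1+w_i^2},\qquad k_i=\frac{\lambda_{i,j}}{\lambda_i-\lambda_j},\qquad\omega_i=\partial_x\xi_i-k_i(\xi_i-\xi_j)w_j.$$
Here $k_\pm=\pm c'(\tau)/(4c^2)$. In [CHS], $(w_-,w_+,\xi_-,\xi_+)$ are called $(R,S,w,z)$. The densities of [CHS, §6.2] are
$$\mathcal J_1^i=|\xi_i|\rho_i,\qquad\mathcal J_2^i=\frac{|\eta_--\eta_+|}{2c}\rho_i,\qquad\mathcal J_3^i=\frac{|\eta_-+\eta_+|}2\rho_i,\qquad\mathcal J_4^i=|\partial_x\eta_i|,$$
$$\mathcal J_5^i=\frac{|\partial_x\eta_i-w_i\omega_i|}{\rho_i},\qquad\mathcal J_6^i=\frac{|w_i\partial_x\eta_i+\omega_i|}{\rho_i}.$$
The first norm integrates the first four densities against weights with values in $[V,2V]$, and then takes the infimum over initial shifts. The second does the same with all six.

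For the first norm put
$$e_i=(|\xi_i|+|\eta_i|)\rho_i+|\partial_x\eta_i|.$$
For the second, add to $e_i$ the term $|\hat\omega_i|$, where $\hat\omega_i=\omega_i-k_i\eta_j$. We have
$$(\mathcal J_5^i)^2+(\mathcal J_6^i)^2=(\partial_x\eta_i)^2+\omega_i^2,\qquad\int|\eta_j|\rho_i\,dx\le\|\eta_j\|_{L^1}+V\|\partial_x\eta_j\|_{L^1}.$$
So, for fixed shifts, each norm is comparable to $V\int(e_-+e_+)\,dx$ within a factor $C(1+V)$.

Write $\mathcal L_ig=g_t+(\lambda_ig)_x$. Along an $i$-characteristic this equals $\mu_i^{-1}\frac d{dt}(\mu_ig)$. With $\tilde y_j=\eta_j+(\xi_i-\xi_j)w_j$ as in (10),
$$\dot\eta_i=0,\qquad\mathcal L_i\partial_x\eta_i=0,\qquad\dot\xi_i=\lambda_{i,i}\eta_i+\lambda_{i,j}\tilde y_j,\qquad\mathcal L_i\rho_i=\frac{\partial_x[\lambda_i(u)]}{\rho_i}=O(\rho_j).$$
Also $\mu_i\hat\omega_i=\tilde\mu_i-k_i\tilde y_j\mu_i$ is the first component of $z$ in the proof of Lemma 3. The equation for $z$ gives
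$$\mathcal L_i\hat\omega_i=\lambda_{i,j}w_j\hat\omega_i+\lambda_{i,i}\partial_x\eta_i+\big(\lambda_{i,ii}\eta_i+(\lambda_{i,ij}-k_i\lambda_{i,i})\tilde y_j\big)w_i+(\lambda_i-\lambda_j)\frac{\partial k_i}{\partial u_i}\eta_iw_j.$$
Since $\rho_i|\tilde y_j|\le\rho_je_i+\rho_ie_j$, both choices of $e_i$ satisfy
$$\mathcal L_ie_i\le C(\rho_je_i+\rho_ie_j). \tag{23}$$

We now use one weight for both families. Put
$$\Phi(t,x)=t+\int_{-\infty}^x|w_-|\,dx'+\int_x^\infty|w_+|\,dx',\qquad0\le\Phi\le t+V.$$
Because $\mathcal L_i|w_i|=0$,
$$(\partial_t+\lambda_i\partial_x)\Phi=1+2c|w_j|\ge\rho_j/C.$$
By (23), for $\kappa=\kappa(\gamma,I)$ large enough,
$$\sum_i\mathcal L_i\big(e^{-\kappa\Phi}e_i\big)\le e^{-\kappa\Phi}\,(2C-\kappa/C)\,(\rho_+e_-+\rho_-e_+)\le0.$$
Integrate over trapezoids of determinacy and let their bases exhaust $\mathbb R$. This gives
$$\int(e_-+e_+)(t)\,dx\le e^{\kappa(t+V)}\int(e_-+e_+)(0)\,dx.$$
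Taking the infimum over initial shifts proves the bound for the norms. Integrating along a path proves it for lengths. ∎
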